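\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\title{The amenable radical of an NIP group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem*{Claim}{Claim}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Mb}{\overline{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\maketitle

\begin{abstract}
We study a group $G$ definable in an arbitrary NIP theory through its action on Keisler measures. We show that $G$ has a largest definably amenable normal subgroup $R$, that $R$ is an intersection of $\emptyset$-definable normal subgroups, and that $G/R$ acts on a boundary in much the same way as a simple Lie group acts on its flag manifold. If $G$ is strongly dependent then $R$ is definable. If $G$ has finite dp-rank then only finitely many of its definable quotients have trivial radical. This proves a conjecture of Yao and Zhang, with a type-definable subgroup in general and a definable one in the strongly dependent case.
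\end{abstract}

\section{Introduction and preliminaries}

Gismatullin, Penazzi and Pillay \cite{GPP} analysed the action of $\SL(2,\R)$ on its types over the real field. They found a minimal subflow, consisting of the nonalgebraic types on a double cover of the projective line, and an ideal group with two elements. Behind the computation lay a wider problem. Stable group theory had been extended to groups resembling compact Lie groups, but nothing comparable existed for groups resembling noncompact simple Lie groups. The dividing line has turned out to be definable amenability, and on the amenable side there is now a full theory \cite{HP, CS}. On the other side much less is known in general. There is a combinatorial characterization of definable amenability \cite{Stonestrom}, and minimal proximal definable flows are strongly proximal \cite{Zhang}. The ideal group is always Hausdorff \cite{CGK, BZ}. This last result rests on Glasner's theorem \cite{Glasner18}, which describes a tame minimal metric flow in terms of a strongly proximal flow and leaves the latter unanalysed. Structure theorems for the groups themselves have been proved in settings where Lie theory or algebraic groups are available, as in \cite{CP, YZ}. In particular Yao and Zhang \cite{YZ} show that a group definable over $\Q_p$, or over an $o$-minimal expansion of $\R$, has a definably amenable radical with semisimple quotient. They conjecture that every NIP group has a maximal definably amenable normal subgroup, unique up to commensurability \cite[Conjecture 1]{YZ}. \\

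In this paper we prove such a decomposition for all NIP groups. We construct a definably amenable normal subgroup $R$ of $G$, which is an intersection of $\emptyset$-definable normal subgroups. In every model it contains each normal subgroup, definable or not, which fixes a Keisler measure on $G$. When $G$ is strongly dependent, $R$ is definable. The quotient $G/R$ acts faithfully on a strongly proximal flow, the boundary of $G$, and we show that three features of flag manifolds are consequences of NIP alone. An element fixing an open set pointwise acts trivially. The boundary attached to any one formula has an open set which can be translated into every nonempty open set, like a bounded part of the big Bruhat cell. Chains of factors, which for Lie groups correspond to chains of parabolic subgroups, have length bounded by the dp-rank. Finally, a group of dp-rank $n$ has at most $2^n$ definable quotients with trivial radical. The results are collected in Theorem \ref{thm:main}. We do not know whether $R$ is definable in every NIP group. \\

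The outline comes from the theory of locally compact groups, where Furman \cite{Furman} identified the amenable radical with the kernel of the action on the Furstenberg boundary. The difficulty in our setting is that this kernel is defined through externally definable sets, one model at a time, and has no evident first order meaning. We obtain definability from the open set mentioned above, together with a bound on chains of kernels and Beth's theorem. Two auxiliary steps adapt known arguments. Lemma \ref{lem:transfer} follows the treatment of invariant measures in \cite{HP, CPS}, which goes back to Keisler. Lemma \ref{lem:conc} is a definable form of the extension of boundary actions from normal subgroups \cite{Glasner76, BKKO}, and uses the convolution studied in \cite{CG}. \\

Our reference for NIP theories is \cite{Simon}. Fix a complete NIP theory $T=T^{eq}$ in a language $L$, and a group $G$ definable without parameters. We let $M$ denote an arbitrary model and $\Mb$ an elementary extension which is a monster model relative to $M$, and we put $\Gamma=G(M)$. A \emph{measure} on a Boolean algebra of subsets of $\Gamma$ is a finitely additive probability measure. A subgroup \emph{fixes} a measure if its left translations preserve it. A measure \emph{concentrates} on $N\subseteq\Gamma$ if it vanishes on the sets disjoint from $N$. A type-definable subgroup $N$ is \emph{definably amenable} if $N(\Mb)$ fixes a global Keisler measure concentrating on $N(\Mb)$.

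The group $G$ has \emph{dp-rank at most $n$} if, given $a\in G$ and $n+1$ sequences mutually indiscernible over a set $B$, one of the sequences is indiscernible over $Ba$. It is \emph{strongly dependent} if the same holds with $\omega$ sequences. Both properties pass to definable quotients. Groups interpretable in $o$-minimal structures, $p$-adically closed fields or algebraically closed valued fields have finite dp-rank.

A finite family of sets is \emph{independent} if all intersections of its members and their complements, choosing one of the two for each member, are nonempty. A family is \emph{dependent} if its independent subfamilies have bounded size. By NIP, the traces on $\Gamma$ of a uniformly definable family form a dependent family.

\begin{Definition}
\begin{enumerate}
\item[(i)] An $L$-formula $\varphi(x;y)$ implying $x\in G$ is \emph{invariant} if its family of instances is closed under left and right translation by $G(\Mb)$. We write $d(\varphi)$ for the largest size of an independent family of instances.
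\item[(ii)] For invariant $\varphi$, we let $\B_\varphi=\B_\varphi(M)$ be the Boolean algebra generated by the sets $\varphi(M;b)$ with $b\in\Mb$.
\item[(iii)] $\B=\B(M)$ is the algebra of all externally definable subsets of $\Gamma$.
\end{enumerate}
\end{Definition}

Any formula $\psi(x;z)$ gives an invariant formula $\psi(uxv;z)$, and finitely many formulas can be coded by one. So $\B$ is the directed union of the $\B_\varphi$. \emph{Throughout, $\A$ denotes either $\B$ or some $\B_\varphi$.} A real function on $\Gamma$ is \emph{$\A$-continuous} if it is a uniform limit of finite-valued functions with level sets in $\A$. Such functions extend continuously to the Stone space of $\A$, and can be integrated against any measure on $\A$.

\begin{Fact}\label{fact:nip}
\begin{enumerate}
\item[(i)] Let $\mu$ be a measure on a Boolean algebra of sets, $\mathcal F$ a dependent subfamily, and $\eps>0$. There are ultrafilters $p_1,\dots,p_n$ such that $\bigl|\mu(C)-\frac1n|\{i:C\in p_i\}|\bigr|\le\eps$ for all $C\in\mathcal F$.
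\item[(ii)] The image of an externally definable set under an $M$-definable map is externally definable.
\item[(iii)] A global $M$-invariant Keisler measure is supported on the closed set of $M$-invariant types.
\item[(iv)] There is a continuous map from the global $M$-invariant types in $G$ to the Stone space of $\B(M)$ which commutes with translation by $G(M)$.
\end{enumerate}
\end{Fact}

Part (i) follows by compactness from the VC theorem for finite families, and (ii) is Shelah's expansion theorem. For these and for (iii) see \cite[Chapters 3, 6, 7]{Simon}. The map in (iv) is Simon's retraction onto the finitely satisfiable types \cite[Section 3]{CPS}.

\begin{Lemma}\label{lem:cont}
Let $\mu$ be a measure on $\A$ and $C\in\A$. Then $x\mapsto\mu(x^{-1}C)$ is $\A$-continuous. If $\A=\B$, so is $x\mapsto\mu(x^{-1}Cx)$.
\end{Lemma}
\begin{proof}
By Fact \ref{fact:nip}(i) we may assume that $\mu$ is an ultrafilter. Let $C$ be the trace of $\theta(x;b)$. Extend $\mu$ to an ultrafilter on $\B$, and let $a$ realize the corresponding finitely satisfiable type over $Mb$. For $x\in\Gamma$ we have $x^{-1}C\in\mu$ iff $\theta(xa;b)$, and when $\A=\B$ we have $x^{-1}Cx\in\mu$ iff $\theta(xax^{-1};b)$. If $\theta(x;b)$ is a Boolean combination of instances of an invariant formula $\varphi$, so is $\theta(xa;b)$.
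\end{proof}

Our bounds all come from one configuration.

\begin{Definition}
A sequence $C_1,\dots,C_k\in\B$ is a \emph{pattern} if for every $m$ there are $g_{i,j}\in\Gamma$, for $i\le k$ and $j\le m$, such that
\[
\bigcap_{i\le k}\bigl(g_{i,j_i'}C_i\setminus g_{i,j_i}C_i\bigr)\neq\emptyset
\qquad\text{whenever } j_i<j_i'\le m \text{ for all } i.
\]
An infinite sequence is a pattern if all its finite initial segments are.
\end{Definition}

\begin{Lemma}\label{lem:pattern}
\begin{enumerate}
\item[(i)] The length of a finite pattern is at most the dp-rank of $G$. If $G$ is strongly dependent there is no infinite pattern.
\item[(ii)] A pattern of sets from $\B_\varphi$ has length at most $d(\varphi)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $C_i$ be the trace of a formula $\theta_i(x)$ with parameters in a small set $B$. By Ramsey's theorem and compactness there are sequences $(g_{i,j})_{j\in\Z}$, mutually indiscernible over $B$, and $a\in G(\Mb)$, such that $\theta_i(g_{i,1}^{-1}a)\wedge\neg\theta_i(g_{i,0}^{-1}a)$ for all $i$. None of the sequences is indiscernible over $Ba$. This gives (i).

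For (ii), take each $\theta_i$ to be a Boolean combination of instances of $\varphi$. One of these instances, say $\varphi(x;b_i)$, has different truth values at $g_{i,0}^{-1}a$ and $g_{i,1}^{-1}a$. For every choice of $j_i\in\{0,1\}$ the tuple $(g_{i,j_i})_i$ has the same type over $B$ as $(g_{i,0})_i$. Hence the formulas $\varphi(g_{i,0}^{-1}x;b_i)$ are independent, and they are equivalent to instances of $\varphi$.
\end{proof}

This bound does not depend on how many instances of $\varphi$ are needed to define the $C_i$. That will be important, since we shall have no control over this number.

\section{The boundary}

We set up the boundary of $G$ and record its basic properties. Let $Q$ be the compact convex set of measures on $\A$, on which $\Gamma$ acts by left and right translation. By Lemma \ref{lem:cont} we can define
\[
(\mu*\nu)(C)=\int\nu(x^{-1}C)\,d\mu(x).
\]
This is affine and continuous in $\mu$. For $x\in\Gamma$ we have $\delta_x*\nu=x\nu$, $(x\mu)*\nu=x(\mu*\nu)$ and $(\mu x)*\nu=\mu*(x\nu)$.

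For a subgroup $N$ of $\Gamma$, let $Q_N$ be the set of measures concentrating on $N$. It is the closed convex hull of $\{\delta_n:n\in N\}$. An \emph{$N$-minimal} set is a minimal nonempty closed convex subset of $Q_N$ invariant under left translation by $N$.

\begin{Lemma}\label{lem:rigid}
Let $Q_0,Q_1$ be $N$-minimal and $b\in Q_0$. Then $\mu\mapsto\mu*b$ is an isomorphism from $Q_1$ to $Q_0$, and it does not depend on the choice of $b\in Q_0$.
\end{Lemma}
\begin{proof}
We have $Q_N*b\subseteq Q_0$. So there are continuous affine $N$-equivariant maps from $Q_1$ to $Q_0$, and likewise from $Q_0$ to $Q_1$. Such a map from an $N$-minimal set to itself has a fixed point by the Markov--Kakutani theorem. Its fixed points form a closed convex invariant set, so it is the identity. Thus every such map $Q_1\to Q_0$ is inverse to any given such map $Q_0\to Q_1$.
\end{proof}

A $\Gamma$-flow is \emph{strongly proximal} if the orbit closure of every regular Borel probability measure on it contains a point mass. Let $Y$ be the closure of the set of extreme points of a $\Gamma$-minimal set. Then $Y$ is a minimal and strongly proximal flow \cite[Theorem III.2.3]{Glasner76}, and by Lemma \ref{lem:rigid} it depends only on $\A$. We call it the \emph{boundary}, and denote it by $\partial(M)$ when $\A=\B$ and by $\partial_\varphi(M)$ when $\A=\B_\varphi$. Minimality and strong proximality give the following.
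\begin{enumerate}
\item[$(*)$] If $U\subseteq Y$ is open and nonempty and $\nu$ is a regular Borel probability measure on $Y$, then $\sup_{g\in\Gamma}\nu(gU)=1$. In particular every finite subset of $Y$ lies in a translate of $U$.
\end{enumerate}
For $\SL(2,\R)$ over the real field, $\partial(M)$ is the space of nonalgebraic types on the projective line, that is, the minimal flow of \cite{GPP} modulo the centre. \\

Fix $y_0\in Y$, and for $Z\subseteq Y$ put $Z_*=\{x\in\Gamma:xy_0\in Z\}$. Note that $(gZ)_*=gZ_*$, and that $Z_*\neq\emptyset$ if $Z$ has nonempty interior. Let $R_\A$ be the kernel of the action of $\Gamma$ on $Y$. We write $R_\varphi(M)$ for it when $\A=\B_\varphi(M)$.

\begin{Definition}
A set $D\subseteq\Gamma$ is \emph{dominant} if for every $\eps>0$ there are $g_1,\dots,g_\ell\in\Gamma$ such that each element of $\Gamma$ lies in $g_iD$ for at least $(1-\eps)\ell$ indices $i$.
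\end{Definition}

If $D\in\A$ is dominant, then $\sup_g\mu(gD)=1$ for every measure $\mu$ on $\A$. In particular every finite subset of $\Gamma$ lies in a translate of $D$.

\begin{Lemma}\label{lem:basic}
\begin{enumerate}
\item[(i)] If $Z\subseteq U\subseteq Y$ with $Z$ closed and $U$ open, there is $D\in\A$ with $Z_*\subseteq D\subseteq U_*$.
\item[(ii)] $R_\A$ is the largest normal subgroup of $\Gamma$ which fixes a measure on $\A$.
\item[(iii)] If $U\subseteq Y$ is open and nonempty and $U_*\subseteq D\in\A$, then $D$ is dominant.
\end{enumerate}
\end{Lemma}
\begin{proof}
By Lemma \ref{lem:cont}, the map $x\mapsto xy_0$ extends to a continuous equivariant map $\pi$ from the Stone space of $\A$ to $Y$. For (i), take a clopen set between $\pi^{-1}(Z)$ and $\pi^{-1}(U)$.

(ii) The points of $Y$ are measures fixed by $R_\A$. Conversely, suppose that a normal subgroup $N$ fixes $\mu$. Then $N$ fixes the measure $\pi_*\mu$ on $Y$ and all its translates. Every point mass is a limit of these translates, so $N\subseteq R_\A$.

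(iii) The clopen set defined by $D$ contains $\pi^{-1}(U)$. So by $(*)$, each measure on $\A$ gives some translate of $D$ measure greater than $1-\eps$. As $Q$ is compact, finitely many translates suffice for all measures. By the minimax theorem, some convex combination of their indicator functions exceeds $1-\eps$ everywhere. We may take the coefficients to be rational.
\end{proof}

We need one further consequence of $(*)$.

\begin{Lemma}\label{lem:apart}
Let $E\subseteq Y$ be finite and nonempty, and $U\subseteq Y$ open and nonempty. For every $n$ there are $h_1,\dots,h_n\in\Gamma$ such that $h_i^{-1}h_jE\subseteq U$ whenever $i\ne j$.
\end{Lemma}
\begin{proof}
Put $a(h,h')=0$ if $h^{-1}h'E\subseteq U$ and $a(h,h')=1$ otherwise, and extend $a$ bilinearly to finitely supported probability measures on $\Gamma$. If $a(\lambda,\lambda)<n^{-2}$ for some $\lambda$, then $n$ independent samples from $\lambda$ have the required property with positive probability.

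Suppose instead that $a(\lambda,\lambda)\ge n^{-2}$ for all $\lambda$. By the minimax theorem, for each finite nonempty $F\subseteq\Gamma$ there is a probability measure $\lambda_F$ on $F$ with $a(h,\lambda_F)\ge n^{-2}$ for all $h\in F$. Let $\nu_F$ be the distribution of $h'e$, where $h'$ has distribution $\lambda_F$ and $e$ is uniform in $E$. Then $\nu_F(Y\setminus hU)\ge n^{-2}|E|^{-1}$ for $h\in F$. The sets $Y\setminus hU$ are closed, so a cluster point of the $\nu_F$ satisfies this inequality for all $h\in\Gamma$. This contradicts $(*)$.
\end{proof}

\section{Main results}

We keep the notation of the last section. Our first aim is to compare the action of $\Gamma$ on $Y$ with the action of a Lie group on a flag manifold. We begin with a substitute for analytic continuation.

\begin{Proposition}\label{prop:free}
If $g\in\Gamma$ fixes a nonempty open subset $U$ of $Y$ pointwise, then $g$ acts trivially on $Y$.
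\end{Proposition}
\begin{proof}
Otherwise $g$ moves a point $y=xy_0$ with $x\in\Gamma$. By Lemma \ref{lem:basic}(i) there is $D\in\A$ containing $\{y\}_*$ and disjoint from $\{gy\}_*$. Apply Lemma \ref{lem:apart} with $E=\{y,gy\}$, and put $g_i=h_igh_i^{-1}$. Then $g_j$ sends $h_jy$ to $h_jgy$, and for $i\neq j$ the element $g_i$ fixes both of these points.

For $J\subseteq\{1,\dots,n\}$ let $g_J$ be the product of the $g_i$ with $i\in J$, in increasing order. Then $h_j^{-1}g_Jh_jy$ equals $gy$ if $j\in J$, and equals $y$ otherwise. Hence $g_J\in h_jDx^{-1}h_j^{-1}$ if and only if $j\notin J$. So $D$ has $n$ independent two-sided translates for every $n$, contradicting NIP.
\end{proof}

Following the usage in \cite{CRW}, call a nonempty open set $A\subseteq Y$ \emph{compressible} if every nonempty open subset of $Y$ contains a translate of $A$. The next lemma finds a set which can be translated into all the open sets of a given complexity, up to a margin.

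\begin{Lemma}\label{lem:bounded}
Let $\mathcal P$ be a $\Gamma$-invariant family of pairs $(U,U')$ of open subsets of $Y$. Suppose there is a dependent family $\mathcal F\subseteq\A$ such that, for each $(U,U')\in\mathcal P$, some member of $\mathcal F$ contains $U_*$ and is disjoint from $U'_*$. Then there is a nonempty open set $A$ such that, for each $(U,U')\in\mathcal P$ with $U\ne\emptyset$, some translate of $A$ is disjoint from $U'$.
\end{Lemma}
\begin{proof}
Consider sequences $(U_1,U_1'),\dots,(U_r,U_r')$ in $\mathcal P$ such that all the $2^r$ intersections $B_\sigma$, formed by choosing $U_i$ or $U_i'$ for each $i$, are nonempty. (For $r=0$ the only intersection is $Y$.) The corresponding members of $\mathcal F$ are independent, so $r$ is bounded. Fix such a sequence with $r$ maximal. By minimality of $Y$, each $B_\sigma$ has a translate containing $y_0$. Let $A$ be the intersection of these translates.

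Let $(U,U')\in\mathcal P$ with $U\neq\emptyset$. By $(*)$ some translate $gU$ meets every $B_\sigma$. By maximality of $r$, the set $gU'$ is disjoint from some $B_\sigma$, and this $B_\sigma$ contains a translate of $A$.
\end{proof}

\begin{Lemma}\label{lem:row}
Let $f\colon Y\to[0,1]$ be continuous and vanish on a nonempty open set. Suppose that each of the sets $W_1,\dots,W_r\subseteq Y$ meets every translate of $\{f=1\}$. Then for every $m$ there are $g_1,\dots,g_m\in\Gamma$ such that, whenever $j<j'$, each $W_s$ contains a point $y$ with $f(g_j^{-1}y)=1$ and $f(g_{j'}^{-1}y)=0$.
\end{Lemma}
\begin{proof}
At stage $j$, use $(*)$ to choose $g_j$ so that $g_j\{f=0\}$ contains the finitely many points chosen at earlier stages. Then choose a point of $g_j\{f=1\}$ in each $W_s$.
\end{proof}

Given continuous $f_1,\dots,f_k\colon Y\to[0,1]$, a number $t>0$ and $\bar g,\bar h\in\Gamma^k$, define the open set
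\[
W_t(\bar g,\bar h)=\{y\in Y: f_i(g_i^{-1}y)>1-t\ \text{ and }\ f_i(h_i^{-1}y)<t\ \text{ for all } i\le k\}.
\]
Say that $f_1,\dots,f_k$ form a \emph{$t$-pattern} if for every $m$ there are $g_{i,j}\in\Gamma$ such that $W_t\bigl((g_{i,j_i})_i,(g_{i,j_i'})_i\bigr)\neq\emptyset$ whenever $j_i<j_i'\le m$ for all $i$. By Lemma \ref{lem:basic}(i), choose $C_i\in\A$ with
\begin{equation}\label{eq:C}
\{f_i\le 1/3\}_*\subseteq C_i\subseteq\{f_i<2/3\}_*.
\end{equation}
If the $f_i$ form a $t$-pattern with $t\le1/3$, then the $C_i$ form a pattern.

\begin{Proposition}\label{prop:cell}
For every invariant $\varphi$, the boundary $\partial_\varphi(M)$ has a compressible open set. If $G$ is strongly dependent, so does $\partial(M)$.
\end{Proposition}
\begin{proof}
Suppose that $Y$ has no compressible open set, and fix $0<t_0<t_1<\dots<1/3$. We construct $f_1,f_2,\dots$ so that $f_1,\dots,f_k$ form a $t_k$-pattern for each $k$. The sets (\ref{eq:C}) will then form an infinite pattern in $\A$, which contradicts Lemma \ref{lem:pattern} in both cases. Suppose that $f_1,\dots,f_k$ have been chosen, where $k\ge0$.

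\begin{Claim}
There is a nonempty open set $A$ such that, whenever $W_{t_k}(\bar g,\bar h)$ is nonempty, $W_{t_{k+1}}(\bar g,\bar h)$ contains a translate of $A$.
\end{Claim}
\begin{proof}[Proof of Claim]
Take $t$ with $t_k<t<t_{k+1}$. Let $\mathcal P$ consist of the pairs
\[
U=W_{t_k}(\bar g,\bar h),\qquad U'=Y\setminus\overline{W_t(\bar g,\bar h)}.
\]
This family is $\Gamma$-invariant. Choose $E_i,E_i'\in\A$ with
\[
\{f_i\ge1-t_k\}_*\subseteq E_i\subseteq\{f_i>1-t\}_*,\qquad
\{f_i\le t_k\}_*\subseteq E_i'\subseteq\{f_i<t\}_*.
\]
The set $\bigcap_{i\le k}(g_iE_i\cap h_iE_i')$ contains $U_*$ and is disjoint from $U'_*$. As $\bar g$ and $\bar h$ vary, these sets form a dependent family. Now apply Lemma \ref{lem:bounded}, noting that $\overline{W_t(\bar g,\bar h)}\subseteq W_{t_{k+1}}(\bar g,\bar h)$.
\end{proof}

Since $A$ is not compressible, some nonempty open set $V$ contains no translate of $A$. Let $f_{k+1}\colon Y\to[0,1]$ be continuous, equal to $1$ outside $V$, and equal to $0$ on a nonempty open subset of $V$. Then every translate of $A$ meets every translate of $\{f_{k+1}=1\}$.

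Given $m$, take an array $(g_{i,j})_{i\le k}$ showing that $f_1,\dots,f_k$ form a $t_k$-pattern. By the Claim, each of the finitely many sets $W_{t_{k+1}}\bigl((g_{i,j_i})_i,(g_{i,j'_i})_i\bigr)$ with $j_i<j_i'$ contains a translate of $A$. Lemma \ref{lem:row}, applied to these sets and to $f_{k+1}$, supplies the next row of the array. So $f_1,\dots,f_{k+1}$ form a $t_{k+1}$-pattern.
\end{proof}

Call a factor map \emph{reducible} if some proper closed subset of its domain maps onto its range. The projections between distinct partial flag manifolds are examples.

\begin{Corollary}\label{cor:rank}
Let $Y_k\to\dots\to Y_1\to Y_0$ be reducible factor maps, where $Y_k$ is a factor of $\partial(M)$. Then $k$ is at most the dp-rank of $G$.
\end{Corollary}
\begin{proof}
Choose a continuous $f_i\colon Y_i\to[0,1]$ which equals $1$ on a proper closed set mapping onto $Y_{i-1}$ and vanishes on a nonempty open set. Regard it as a function on $\partial(M)$. The sets $W_{1/3}$ formed from $f_1,\dots,f_{i-1}$ are pulled back from $Y_{i-1}$, so each nonempty one meets every translate of $\{f_i=1\}$. By induction and Lemma \ref{lem:row}, the $f_i$ form a $1/3$-pattern. Now use Lemma \ref{lem:pattern}(i).
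\end{proof}

Our second aim is to understand the kernels $R_\varphi(M)$. A compressible set lets us describe them by first order conditions on two sets.

\begin{Definition}
A \emph{witness} for a normal subgroup $H$ of $\Gamma$ is a pair $(D,D')$ of members of $\B$ such that
\begin{enumerate}
\item[(a)] $D$ is dominant;
\item[(b)] $HD\subseteq D'$;
\item[(c)] every $g\in\Gamma\setminus H$ has a conjugate $g'$ with $g'D'\cap D'=\emptyset$.
\end{enumerate}
\end{Definition}

By (b) and (c), $H$ is the set of $g$ such that $g'D'\cap D'\ne\emptyset$ for all conjugates $g'$ of $g$. So $H$ is defined from $D'$ by a fixed formula.

\begin{Lemma}\label{lem:witness}
\begin{enumerate}
\item[(i)] If $Y$ has a compressible open set, then $R_\A$ has a witness in $\A$.
\item[(ii)] If $H$ has a witness in $\A$, then $R_\A\subseteq H$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) Let $A$ be compressible. Choose nonempty open sets $U,V$ with $\overline U\subseteq V$ and $\overline V\subseteq A$, and $D,D'\in\A$ with $U_*\subseteq D\subseteq V_*\subseteq D'\subseteq A_*$. Then (a) holds by Lemma \ref{lem:basic}(iii), and (b) holds because $V_*$ is $R_\A$-invariant. If $g\notin R_\A$, there is a nonempty open set $O$ with $gO\cap O=\emptyset$. Choose $h$ with $hA\subseteq O$. Then $h^{-1}ghA\cap A=\emptyset$, which gives (c).

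(ii) The group $R_\A$ fixes a measure $\mu$ on $\A$ and, being normal, all translates of $\mu$. By (a) and (b) we may assume that $\mu(D')>1/2$. Then $gD'\cap D'\neq\emptyset$ for all $g\in R_\A$, and (c) gives the inclusion.
\end{proof}

\begin{Lemma}\label{lem:chain}
Let $\Gamma=H_0\supsetneq H_1\supsetneq\dots\supsetneq H_k$ be normal subgroups, and let $(D_i,D_i')$ be a witness for $H_i$, for $1\le i\le k$. Then $D_1',\dots,D_k'$ is a pattern.
\end{Lemma}
\begin{proof}
Fix $m$. We construct the rows $(g_{i,j})_{j\le m}$ one at a time, so that each of the intersections
\[
\bigcap_{i\le\ell}\bigl(g_{i,j_i'}D_i'\setminus g_{i,j_i}D_i'\bigr),\qquad j_i<j_i',
\]
contains a coset $H_\ell x$. For $\ell=0$ there is nothing to do. Suppose $\ell$ rows are given, and let $P$ be a finite set containing such an $x$ for each intersection. Write $H,D,D'$ for $H_{\ell+1},D_{\ell+1},D'_{\ell+1}$. By (c) and normality there is $n\in H_\ell$ with $nD'\cap D'=\emptyset$. Using (a), choose $g_1,\dots,g_m$ in turn so that
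\[
g_jD\supseteq P\cup\bigcup_{s<j}n_sP,\qquad\text{where } n_s=g_sng_s^{-1}\in H_\ell.
\]
Let $x\in P$ and $j<j'$, and put $x'=n_jx$. Then $Hx'\subseteq H_\ell x$. Since $x'\in g_{j'}D$, condition (b) gives $Hx'\subseteq g_{j'}D'$. Since $x'\in g_jnD$, it also gives $Hx'\subseteq g_jnD'$, and this set is disjoint from $g_jD'$. So we can take $(g_j)$ as the next row.
\end{proof}

\begin{Proposition}\label{prop:beth}
For each invariant $\varphi$ there are a $\emptyset$-definable normal subgroup $H_\varphi$ of $G$ and a complete theory $T_\varphi\supseteq T$, in a language with finitely many new predicates, such that
\begin{enumerate}
\item[(i)] $R_\varphi(M)=H_\varphi(M)$ whenever $M$ expands to a model of $T_\varphi$;
\item[(ii)] $H_\varphi(M)\subseteq R_\varphi(M)$ for every model $M$ of $T$.
\end{enumerate}
\end{Proposition}
\begin{proof}
We first note that witnesses are preserved by elementary equivalence. Suppose $(D,D')$ is a witness in $\B_\varphi(M)$. Expand $M$ by predicates for finitely many sets $\varphi(M;b)$ of which $D$ and $D'$ are Boolean combinations, and let $M'$ be elementarily equivalent to this expansion. For each $n$ and each new predicate $P$, the sentence
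\[
\forall x_1\dots x_n\,\exists y\,\bigwedge_{i\le n}\bigl(P(x_i)\leftrightarrow\varphi(x_i;y)\bigr)
\]
holds in $M$, hence in $M'$. By compactness $P(M')\in\B_\varphi(M')$. The assertion that $D'$ defines a normal subgroup for which (b) and (c) hold is first order. Condition (a) follows from first order sentences true in $M$, one for each rational $\eps$. So the interpretations of $D,D'$ form a witness in $\B_\varphi(M')$.

Now consider all models $M$ of $T$ and all chains $G(M)=H_0\supsetneq\dots\supsetneq H_k$ of normal subgroups having witnesses in $\B_\varphi(M)$. By Lemmas \ref{lem:chain} and \ref{lem:pattern}(ii), $k\le d(\varphi)$. Choose a model and a chain with $k$ as large as possible. Let $T_\varphi$ be the theory of this model, expanded as above for all the witnesses.

Let $M'\models T_\varphi$. It again carries a chain $H_0(M')\supsetneq\dots\supsetneq H_k(M')$ with witnesses in $\B_\varphi(M')$. By Lemma \ref{lem:witness}(ii), $R_\varphi(M')\subseteq H_k(M')$. But $R_\varphi(M')$ itself has a witness in $\B_\varphi(M')$, by Proposition \ref{prop:cell} and Lemma \ref{lem:witness}(i). Maximality of $k$ therefore gives
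\[
H_k(M')=R_\varphi(M').
\]
The right side depends only on the $L$-reduct of $M'$. By Beth's theorem, in the form obtained from Craig interpolation which allows auxiliary predicates, $H_k$ is equivalent modulo $T_\varphi$ to an $L$-formula without parameters. As $T$ is complete, this formula defines a normal subgroup $H_\varphi$ in every model of $T$. This proves (i).

For (ii), take a witness $(D,D')$ for $R_\varphi(M)$ in $\B_\varphi(M)$, and let $T'$ be the theory of the corresponding expansion of $M$, using fresh predicates. By Robinson's consistency theorem, $T'\cup T_\varphi$ has a model $M'$. By (i) and Lemma \ref{lem:witness}(ii), $H_\varphi(M')$ is contained in the subgroup defined from $D'$ in $M'$. This is a first order statement and $T'$ is complete, so it also holds in $M$.
\end{proof}

\begin{Definition}
The \emph{amenable radical} of $G$ is $R=\bigcap_\varphi H_\varphi$, where $\varphi$ ranges over the invariant formulas.
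\end{Definition}

To justify the name we need two lemmas. The first passes from measures on definable sets to measures on externally definable sets.

\begin{Lemma}\label{lem:transfer}
Let $g\in\Gamma$. If some Keisler measure on $G$ over $M$ is fixed by all conjugates of $g$ in $\Gamma$, then $g\in R(M)$.
\end{Lemma}
\begin{proof}
Call a Keisler measure on $G$ over $M'\succeq M$ \emph{good} if it is fixed by all conjugates of $g$ in $G(M')$. A good measure has a good extension over any larger model: embed that model over $M'$ in an ultrapower of $M'$, and restrict the ultralimit measure.

\begin{Claim}
Some good measure has a unique good extension over every larger model.
\end{Claim}
\begin{proof}[Proof of Claim]
Suppose not. We build a continuous chain of models $M_\alpha$ with good measures $\mu_\alpha$, for $\alpha<|T|^+$. Given $\mu_\alpha$, choose good extensions $\nu,\nu'$ over some $M_{\alpha+1}$ which differ by more than a rational $\eps_\alpha>0$ on a set $C_\alpha=\psi_\alpha(x;b_\alpha)$. Put $\mu_{\alpha+1}=(\nu+\nu')/2$. If $B$ is $M_\alpha$-definable then $\nu(B)=\nu'(B)$, so
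\[
\eps_\alpha<\nu(C_\alpha\triangle B)+\nu'(C_\alpha\triangle B)=2\mu_{\alpha+1}(C_\alpha\triangle B).
\]
Infinitely many $\alpha$ have the same $\psi_\alpha=\psi$ and $\eps_\alpha=\eps$. For the union of the $\mu_\alpha$, the corresponding instances of $\psi$ have pairwise symmetric differences of measure greater than $\eps/2$. By Fact \ref{fact:nip}(i), applied to these symmetric differences, finitely many ultrafilters distinguish infinitely many sets. This is impossible.
\end{proof}

Let $\mu$ over $M_1$ be given by the Claim. Its global good extension $\bar\mu$ is unique, and hence $M_1$-invariant. Fix $\varphi$, and choose $M'\succeq M_1$ which expands to a model of $T_\varphi$. Then $\bar\mu$ is $M'$-invariant. By Fact \ref{fact:nip}(iii) and (iv) it pushes forward to a measure on $\B(M')$ fixed by the normal closure of $g$ in $G(M')$. By Lemma \ref{lem:basic}(ii), $g\in R_\varphi(M')=H_\varphi(M')$. As $\varphi$ was arbitrary, $g\in R(M)$.
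\end{proof}

The second lemma moves an invariant measure onto the subgroup itself. We cannot do this by choosing coset representatives, since there need be no definable choice.

\begin{Lemma}\label{lem:conc}
If a normal subgroup $N$ of $\Gamma$ fixes a measure $\lambda$ on $\B$, then it fixes a measure on $\B$ concentrating on $N$.
\end{Lemma}
\begin{proof}
Let $Q_0$ be $N$-minimal and $b\in Q_0$. For $x\in\Gamma$ put
\[
\Phi(x)=(xbx^{-1})*b\in Q_0 .
\]
As $N$ is normal, $xQ_0x^{-1}$ is also $N$-minimal. For $n\in N$ we have $n^{-1}b\in Q_0$, so Lemma \ref{lem:rigid} gives
\[
\Phi(nx)=n\bigl((xbx^{-1})*(n^{-1}b)\bigr)=n\Phi(x).
\]
Let $C\in\B$. The number $\Phi(x)(C)$ is the integral of the $\B$-continuous function $w\mapsto b(w^{-1}C)$ against $xbx^{-1}$. So it is a uniform limit, in $x$, of linear combinations of functions $b(x^{-1}Ex)$ with $E\in\B$. By Lemma \ref{lem:cont} it is a $\B$-continuous function of $x$. We can therefore define
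\[
\nu(C)=\int\Phi(x)(C)\,d\lambda(x).
\]
This is a measure concentrating on $N$, and $n\nu=\int\Phi(nx)\,d\lambda(x)=\nu$ for $n\in N$.
\end{proof}

\begin{Proposition}\label{prop:radical}
For any model $M$ and any normal subgroup $N$ of $G(M)$, the following are equivalent.
\begin{enumerate}
\item[(a)] $N\subseteq R(M)$.
\item[(b)] $N$ fixes a measure on $\B(M)$.
\item[(c)] $N$ fixes a Keisler measure on $G$ over $M$ which concentrates on $N$.
\item[(d)] $N$ fixes a Keisler measure on $G$ over $M$.
\end{enumerate}
In particular $R(M)$ is the kernel of the action on $\partial(M)$, and a type-definable normal subgroup of $G$ is definably amenable if and only if it is contained in $R$.
\end{Proposition}
\begin{proof}
Assume (a). By Proposition \ref{prop:beth}(ii) and Lemma \ref{lem:basic}(ii), $N$ fixes a measure on each $\B_\varphi$. As $\B$ is the directed union of these algebras, (b) follows by compactness. Lemma \ref{lem:conc} shows that (b) implies (c), and (c) trivially implies (d). Lemma \ref{lem:transfer} shows that (d) implies (a). The statement about the kernel now follows from Lemma \ref{lem:basic}(ii). For the last statement, apply the equivalence with $\Mb$ in place of $M$.
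\end{proof}

So $R$ does not depend on the choices made in Proposition \ref{prop:beth}, and is unchanged by naming parameters. Call a definable group \emph{semisimple} if its amenable radical is trivial. Since abelian groups are amenable, such a group has no nontrivial abelian normal subgroup.

\begin{Corollary}\label{cor:ss}
\begin{enumerate}
\item[(i)] Each $G/H_\varphi$ is semisimple.
\item[(ii)] If $G$ is strongly dependent, then $R=H_\varphi$ for some $\varphi$.
\end{enumerate}
\end{Corollary}
\begin{proof}
(i) Let $M$ be the reduct of a $|T|^+$-saturated model of $T_\varphi$, and let $(D,D')$ be a witness for $H_\varphi(M)$. The image $\bar D$ of $D$ in $(G/H_\varphi)(M)$ is externally definable by Fact \ref{fact:nip}(ii), and $(\bar D,\bar D)$ is a witness for the trivial subgroup. By Lemma \ref{lem:witness}(ii) and Proposition \ref{prop:radical}, the radical of $G/H_\varphi$ has no nontrivial point in $M$. By saturation it is trivial.

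(ii) By Propositions \ref{prop:cell} and \ref{prop:radical} and Lemma \ref{lem:witness}(i), $R(M)$ has a witness. This lies in some $\B_\varphi(M)$, so $H_\varphi(M)\subseteq R_\varphi(M)\subseteq R(M)$. Hence $H_\varphi(M)\subseteq H_\psi(M)$ for every $\psi$, and these inclusions hold in every model.
\end{proof}

We finally consider groups of finite dp-rank. Here definable subgroups may involve parameters.

\begin{Proposition}\label{prop:finite}
Suppose that $G$ has dp-rank at most $n$.
\begin{enumerate}
\item[(i)] If $N_0\le\dots\le N_k$ are definable normal subgroups of $G$, then at most $n$ of the quotients $N_{i+1}/N_i$ fail to be definably amenable.
\item[(ii)] At most $2^n$ definable normal subgroups of $G$ have semisimple quotient.
\end{enumerate}
\end{Proposition}
\begin{proof}
Let $\mathcal L$ be the set of definable normal subgroups with semisimple quotient. For a definable normal subgroup $N$, let $N^+$ be the preimage in $G$ of the radical of $G/N$. By Corollary \ref{cor:ss}, $N^+\in\mathcal L$, and $N\in\mathcal L$ if and only if $N=N^+$. If $N\subseteq N'$ then $N^+\subseteq N'^+$, as we see by pushing an invariant measure forward from $G/N$ to $G/N'$. It follows that $\mathcal L$ is closed under finite intersections.

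Let $N\in\mathcal L$ be defined over $M$. The trivial subgroup of $(G/N)(M)$ has a witness, and its preimage is a witness for $N(M)$. By Lemmas \ref{lem:chain} and \ref{lem:pattern}(i), a chain in $\mathcal L$ therefore has at most $n$ members other than $G$.

(i) If $N_{i+1}/N_i$ is not definably amenable, then $N_{i+1}\not\subseteq N_i^+$ by Proposition \ref{prop:radical}, so $N_i^+\subsetneq N_{i+1}^+$. This can happen at most $n$ times.

(ii) Call $P\in\mathcal L\setminus\{G\}$ \emph{prime} if it is not the intersection of two larger members of $\mathcal L$. Since chains are bounded, every member of $\mathcal L$ is an intersection of primes. So it suffices to show that there are at most $n$ primes.

\begin{Claim}
If $P$ is prime and $N_1,N_2\in\mathcal L$ satisfy $N_1\cap N_2\subseteq P$, then $N_1\subseteq P$ or $N_2\subseteq P$.
\end{Claim}
\begin{proof}[Proof of Claim]
Work in the semisimple group $S=G/P$, and let $A_i$ be the image of $N_i$. The $A_i$ commute, so $A_1\cap A_2$ is abelian and normal, hence trivial. Put $K=A_1^+\cap A_2^+$. The group $K\cap A_1$ embeds definably in $S/A_2$, as a normal subgroup contained in the radical. By Proposition \ref{prop:radical} it is definably amenable, and as it is normal in $S$ it is trivial. Thus $K$ embeds in the same way in $S/A_1$, so $K$ too is trivial. Hence $P$ is the intersection of the preimages of $A_1^+$ and $A_2^+$, which lie in $\mathcal L$. One of these preimages must equal $P$.
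\end{proof}

Given distinct primes $P_1,\dots,P_k$, order them so that $P_i\not\subseteq P_j$ for $i<j$. By the Claim, the intersections $P_1\cap\dots\cap P_j$ are strictly decreasing in $j$. So $k\le n$.
\end{proof}

We can now collect the results.

\begin{Theorem}\label{thm:main}
Let $G$ be a group $\emptyset$-definable in an NIP theory, and let $M$ be any model.
\begin{enumerate}
\item[(i)] $G$ has a largest definably amenable type-definable normal subgroup $R$. It is an intersection of $\emptyset$-definable normal subgroups with semisimple quotients. An arbitrary normal subgroup of $G(M)$ is contained in $R(M)$ if and only if it fixes a Keisler measure on $G$ over $M$.
\item[(ii)] $G(M)/R(M)$ acts on the minimal strongly proximal flow $\partial(M)$, and no nontrivial element fixes a nonempty open set pointwise. Consequently the reduced $C^*$-algebra of the discrete group $G(M)/R(M)$ is simple.
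\item[(iii)] Each $\partial_\varphi(M)$ has a compressible open set.
\item[(iv)] If $G$ is strongly dependent, then $R$ is $\emptyset$-definable, $G/R$ is semisimple, and $\partial(M)$ has a compressible open set.
\item[(v)] If $G$ has dp-rank at most $n$, then a chain of reducible maps between factors of $\partial(M)$ has length at most $n$. A chain of definable normal subgroups has at most $n$ successive quotients which are not definably amenable. At most $2^n$ definable normal subgroups have semisimple quotient.
\end{enumerate}
\end{Theorem}
\begin{proof}
(i) is Proposition \ref{prop:radical} with Corollary \ref{cor:ss}(i). The first sentence of (ii) follows from Propositions \ref{prop:free} and \ref{prop:radical}. The second follows from the theorem of Kalantar and Kennedy \cite{KK} that a discrete group with a topologically free, minimal, strongly proximal flow has simple reduced $C^*$-algebra. (iii) and (iv) are Proposition \ref{prop:cell} and Corollary \ref{cor:ss}. And (v) is Corollary \ref{cor:rank} with Proposition \ref{prop:finite}.
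\end{proof}

\vspace{5mm}
\noindent
We end with some consequences and open questions. By (i), every NIP group which is not definably amenable has a nontrivial semisimple $\emptyset$-definable quotient. Also by (i), type-definable normal subgroups of definably amenable NIP groups are definably amenable, and so is the product of two definably amenable type-definable normal subgroups of any NIP group. In the example of \cite{GPP}, the radical is the centre of $\SL(2,\R)$, and any proper arc of the projective line gives a compressible set. \\

The conjecture in \cite{YZ} does not say whether the subgroup is to be definable or type-definable. Theorem \ref{thm:main} proves the type-definable version for all NIP groups and the definable version for all strongly dependent groups, in both cases with uniqueness rather than uniqueness up to commensurability. The definable version for arbitrary NIP groups remains open. A counterexample would have an infinite descending chain of definable normal subgroups with semisimple quotients. By Lemma \ref{lem:chain}, no single formula could provide witnesses for infinitely many of them. \\

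Finally, we have not identified the semisimple groups. The properties in Theorem \ref{thm:main} are those of isotropic algebraic groups over ordered or valued fields, but no field appears in the proofs. It seems natural to ask whether every nontrivial semisimple group of finite dp-rank gives rise to an infinite field, interpretable in the Shelah expansion of a saturated model.

\end{document}
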